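\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\arccot}{arccot}
\begin{document}

\title{Exact Vertex Scaling of Basin Adjacency Graphs for Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The basin adjacency graph has one vertex for each connected cluster of pixels in a basin diagram. Numerical work suggests that its vertex count grows with an exponent $\alpha$ equal to the dimension $d$ of the basin boundary when the basins consist of many compact components. We prove an exact law for the sampled graph, with no assumption on the shape or number of components. For a semi-hyperbolic rational map whose Julia set $J$ is not contained in a circle, a grid of spacing $\eps$ in a window $Q$ gives $(\kappa+o(1))\,\mathcal H^d(J\cap Q)\,\eps^{-d}$ vertices. The constant $\kappa$ does not depend on the window or on the position and orientation of the grid. We show that $\kappa>0$, so that $\alpha=d$, for every such map with at least four attractors, and for relaxed Newton maps of cubics with step $0<h\le1$, including Newton's method for $z^3-1$. We also prove that $\alpha=d$ for $z^2+c$ with $0.245\le c<1/4$, although this map has only two basin components. When $\kappa>0$ the mean basin-neighbor count converges. With six or more attractors its limit is strictly below the maximum, in spite of the Wada property.
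\end{abstract}

\maketitle

\begin{quotation}
\noindent\textbf{A computed picture of fractal basins breaks into more and more pieces as the grid is refined. Some of the pieces are true basin components. Others are made by the grid, which cuts thin regions and joins nearby ones. For a large class of complex maps we show that the total nevertheless obeys an exact asymptotic law. Under explicit conditions its exponent is the dimension of the boundary, and its prefactor measures how much boundary lies in the picture. This can happen even when every basin is connected.}
\end{quotation}

\section{Introduction}

Wagemakers, Srivastava, and Sanju\'an recently introduced the basin adjacency graph (BAG) of a sampled basin diagram~\cite{wss}. They observed that its number of vertices behaves as $\eps^{-\alpha}$ at resolution $\eps$, with $\alpha$ close to the boundary dimension $d$ for Newton's method and its relaxed version. They also derived $\alpha=2K$, where $K$ is the Kor\v c\'ak exponent of the component areas. The derivation assumes that components are compact and that those larger than a pixel are resolved separately. Exact counts were obtained for idealized Sierpi\'nski constructions, which involve no sampling.

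The true basin components of rational maps have been counted rigorously. Merenkov and Sabitova showed that their size exponent is $d$ for hyperbolic carpet Julia sets~\cite{ms}. Ntalampekos proved that the number of components of diameter at least $r$ is comparable to $r^{-d}$ for semi-hyperbolic maps with connected Julia set and infinitely many components~\cite{nt}. Sharp asymptotics for orbits, sizes, and parallel volumes in conformal dynamics are known from renewal theory and transfer operators~\cite{lalley,fk,ow,pu}. These results do not determine the size of the BAG. A component may split into several clusters of pixels, and many components may merge into one cluster. Both effects can be of the same order as the quantity being counted.

In this article we count the clusters themselves. We obtain the leading term of the vertex count on every individual grid, and we prove that it is nonzero in several situations. One of them is Newton's method for $z^3-1$, for which the relations $\alpha=2K=d$ proposed in Ref.~\cite{wss} become a theorem. Another lies in the main cardioid of $z^2+c$, which Ref.~\cite{wss} gives as a case where the graph has two vertices. Proliferation of true components is therefore not necessary for $\alpha=d$.

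Some hypothesis is needed for the leading term to be nonzero, since the sampled graph does have two vertices when $|c|$ is small. With exactly three attractors we prove positivity for all maps in our class under four-neighbor connectivity, but only for the stated Newton maps under eight-neighbor connectivity. The flows and the forced map studied in Ref.~\cite{wss} are not treated here.

\section{The basin adjacency graph of a rational map}

Throughout, $f$ is a rational map of degree at least two with Julia set $J$. We assume that $f$ is \emph{semi-hyperbolic}: it has no parabolic cycle and no recurrent critical point in $J$. We also assume that it has $N_A\ge2$ attracting cycles and that $J$ is not contained in a circle or line. The last condition is automatic when $N_A\ge3$. The basins $B_1,\dots,B_{N_A}$ fill the complement of $J$, and $J$ is the boundary of each of them~\cite{mane,milnor}. Hyperbolic maps are semi-hyperbolic. So is the Newton map of $z^n-1$ for $n\ge3$, whose critical point $0$ is sent to the repelling fixed point $\infty$.

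A grid is a set $a+v\ZZ[i]$, with spacing $\eps=|v|$. A grid point, or pixel, in $B_j$ has label $j$. A pixel on $J$ may be given any label. The neighbors of $y$ are the points $y+vs$ with $s\in\{\pm1,\pm i,\pm1\pm i\}$. The window $Q$ is a closed rectangle, parallel to the grid, whose interior meets $J$. As in Ref.~\cite{wss}, the vertex set $V$ of the BAG consists of the connected clusters of equally labeled pixels in $Q$. Each cluster has an area $A$, counted in pixels, and a basin-neighbor count $w$, the number of other labels adjacent to it. A \emph{boundary pixel} is one that has a neighbor with a different label.

Let $d$ be the Hausdorff dimension of $J$, and let $m$ be the Euclidean Hausdorff measure $\mathcal H^d$ restricted to $J$. We use four known facts.

\begin{itemize}
\item[(F1)] We have $d<2$, and $m(D(x,r))\asymp r^d$ for $r\le1$ and $x$ in any bounded part of $J$; see Ref.~\cite{urb} and the proof of Theorem A.2 in Ref.~\cite{dfsu}. Hence, for $r\le R\le1$, the $r$-neighborhood of $J$ meets $D(x,R)$ in area $O(R^dr^{2-d})$.
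\item[(F2)] The measure $m$ is ergodic, and there is an invariant probability measure $\mu\ll m$ with positive Lyapunov exponent. This is Theorems A and B and Sec.~1.1 of Ref.~\cite{prl}, since semi-hyperbolic maps satisfy the topological Collet--Eckmann condition.
\item[(F3)] No nonempty relatively open subset of $J$ lies in a smooth curve~\cite{be,evs}.
\item[(F4)] If $x_k\in J$ is bounded and $0\ne v_k\to0$, there are integers $n_k$ such that a subsequence of $g_k(z)=f^{n_k}(x_k+v_kz)$ converges locally uniformly on $\CC$ to a nonconstant meromorphic function $\Psi$.
\end{itemize}

Fact (F4) is a form of the conformal elevator~\cite{mane,cjy,nt}. For small fixed $\delta$, let $n(r)$ be the last iterate before the image of $D(x,r)$ first reaches spherical diameter $\delta$. The elevator says that the maps $f^{n(r)}(x+rz)$ form a normal family on $|z|<1$ without constant limits. For fixed $R>1$, the set $f^{n(Rr)}(D(x,r))$ therefore contains a disk of definite size centered on $J$. Thus $n(r)-n(Rr)\ge0$ is bounded, and the family is normal on $|z|<R$.

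We call $\Psi$ a \emph{scenery}; such limits are standard~\cite{lm}. Put $J_\Psi=\Psi^{-1}(J)$, and give each $z\notin J_\Psi$ the label $\lab(z)$ of $\Psi(z)$. Since $\Psi$ is open, $J_\Psi$ is perfect and nowhere dense, and every label accumulates at each of its points. For large $k$, a compact set disjoint from $J_\Psi$ has the same labels as its image under $z\mapsto x_k+v_kz$. By Hurwitz's theorem, each point of $J_\Psi$ is a limit of points of $(J-x_k)/v_k$. A scenery is \emph{unramified} if all $x_k$ equal one point $x$ that is not a forward image of a critical point.

\section{Vertex scaling and the Hausdorff dimension}

\begin{theorem}\label{thm:law}
There are constants $\kappa_{A,w}\ge0$ and $\kappa_\partial>0$, depending only on $f$, with the following property. As $\eps\to0$, uniformly in the position of the grid, the number of clusters with given $A$ and $w$ is $(\kappa_{A,w}+o(1))\,m(Q)\,\eps^{-d}$, the number of boundary pixels is $(\kappa_\partial+o(1))\,m(Q)\,\eps^{-d}$, and
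\begin{equation}\label{eq:law}
 |V|=(\kappa+o(1))\,m(Q)\,\eps^{-d},\qquad \kappa=\sum_{A,w}\kappa_{A,w}<\infty .
\end{equation}
The same holds for four-neighbor connectivity, with its own constants.
\end{theorem}

\begin{theorem}\label{thm:pos}
We have $\kappa>0$, and hence $\alpha=d$, in each of the following cases:
\begin{itemize}
\item[(a)] $N_A\ge4$;
\item[(b)] $f(z)=z-h\,p(z)/p'(z)$, where $p$ is a cubic with simple roots and $0<h\le1$;
\item[(c)] $f(z)=z^2+c$ with $0.245\le c<1/4$.
\end{itemize}
For four-neighbor connectivity, $N_A\ge3$ is sufficient.
\end{theorem}

Theorem~\ref{thm:pos} is proved in Sec.~\ref{sec:results}. Both theorems rest on the following statement about local pixel patterns, whose proof is given under Analytical Methods.

\begin{proposition}\label{prop:local}
Let $S\subset\ZZ[i]$ be finite with $0\in S$. Let $H(y)$ be a fixed function of the labels on $y+vS$ that vanishes when they all agree. There is a constant $\kappa_H$ such that, for every rectangle $Q$,
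\[
 \eps^d\sum_{y\in Q\cap(a+v\ZZ[i])}H(y)\longrightarrow\kappa_H\,m(Q)
\]
as $v\to0$ in $\CC$, uniformly in $a$. Moreover, $m$ vanishes on straight lines.
\end{proposition}

One occurrence of a pattern is enough to make its constant positive.

\begin{lemma}\label{lem:rep}
Let $H$ be the indicator of a nonconstant pattern of labels on $S$. If the pattern occurs in an unramified scenery, on a set $y+vS$ disjoint from $J_\Psi$, then $\kappa_H>0$.
\end{lemma}

\begin{proof}
Say that a copy $y+vS$ has clearance $\eta$ if its distance from the Julia set exceeds $\eta|v|$. For some $\eta>0$, the true basins contain copies with clearance $4\eta$ that shrink to the base point $x$ of the scenery.

Let $\Psi_1$ be any scenery. The iterated preimages of $x$ are dense in $J$, and the corresponding iterates are univalent near them. Hence some $f^b\circ\Psi_1$ maps a small open subset of the unit disk univalently onto a neighborhood of $x$. This map preserves labels and is nearly affine on small scales. So $\Psi_1$ has a copy with clearance $3\eta$ in the unit disk.

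It follows that there is $c>0$ such that every disk $D(x',r)$ with $x'\in J\cap Q$ and $r<c$ contains a copy with clearance $2\eta$ and $cr\le|v|\le2r$. Indeed, a sequence of counterexamples with $c\to0$ would by (F4) give a scenery contradicting the previous paragraph.

By (F1) there are at least a constant times $r^{-d}$ disjoint such disks. Each contributes a set of pairs $(y,v)\in\CC^2$ showing the pattern, of volume at least a constant times $r^4$. Now average Proposition~\ref{prop:local} over $a$, for a slightly larger rectangle, and integrate over $|v|\le3r$. This bounds the total volume by $C(\kappa_H+o(1))r^{4-d}$. Therefore $\kappa_H>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $H(y)=1/A$ if the cluster of $y$ in the infinite grid has area $A$ and neighbor count $w$, and let $H(y)=0$ otherwise. This depends only on labels within $A$ steps of $y$. Proposition~\ref{prop:local} applies to it, and also to the indicator of a boundary pixel. Restricting the grid to $Q$ affects only pixels within $O(\eps)$ of both $J$ and $\partial Q$. There are $o(\eps^{-d})$ of these, by (F1) and $m(\partial Q)=0$. This proves the first two counts. Lemma~\ref{lem:rep}, applied to two points with different labels, gives $\kappa_\partial>0$.

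Call the outermost pixels of $Q$ the frame. The number of clusters meeting the frame is at most one plus the number of label changes along it, which is again $o(\eps^{-d})$. Any other cluster has a boundary pixel in each row and each column that it meets. If its area exceeds $n$, it has at least $\sqrt n$ boundary pixels. The number of such clusters is thus at most $Cn^{-1/2}\eps^{-d}$. Letting $\eps\to0$ and then $n\to\infty$ proves Eq.~\eqref{eq:law}.
\end{proof}

We use Lemma~\ref{lem:rep} in the following form. A pair $(x,v)$ in a scenery is \emph{deficient} if $x\in J_\Psi$, all neighbors of $x$ lie off $J_\Psi$, and some label is missing among them. A small translation moves $x$ into the missing label without changing the labels of the neighbors. This gives a cluster of one pixel. Hence \emph{a deficient pair in an unramified scenery implies $\kappa>0$}.

The Kor\v c\'ak relation can now be read off. If $J$ is connected and there are infinitely many basin components, Ref.~\cite{nt} gives the count $\asymp r^{-d}$ quoted above. It also shows that each component contains a disk of size comparable to its diameter. So $K=d/2$, with areas measured on the sphere, and $\alpha=2K=d$ whenever $\kappa>0$. This applies in case (b), and to Newton's method for $z^n-1$ for every $n\ge3$.

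\section{Results}\label{sec:results}

\subsection{Four or more basins}\label{sec:four}

We first construct an unramified scenery $\Psi$ such that
\begin{equation}\label{eq:half}
 \lab(z)=1\quad\text{for }\operatorname{Im}z<0,\qquad 0,1\in J_\Psi .
\end{equation}
The orbits of the critical points in $J$ are not dense in $J$. Otherwise one orbit closure would have interior in $J$, would therefore equal $J$, and would make its critical point recurrent. Take a point of $B_1$ near a part of $J$ that is away from these orbits, and let $x$ be a nearest point of $J$. Then $x$ is not a forward image of a critical point, and it lies on the boundary of a disk contained in $B_1$.

The limits of $\arg(y-x)$ as $y\to x$ in $J$ form a nonempty closed set. One of its complementary arcs contains all directions pointing into the disk, so it has length at least $\pi$. Choose $y_k\to x$ in $J$ with $\arg(y_k-x)$ tending to the counterclockwise endpoint of this arc, and put $v_k=y_k-x$. For large $k$, the map $z\mapsto x+v_kz$ sends any given compact subset of the lower half-plane into $B_1$. In the resulting scenery no other label occurs in the lower half-plane, so $J_\Psi$ does not meet it either. This gives Eq.~\eqref{eq:half}.

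Suppose $N_A\ge3$. Labels 2 and 3 accumulate at each real point of $J_\Psi$, necessarily from above. Every upper half-disk centered at such a point therefore meets $J_\Psi$, and so contains points of label 1. Take the center pixel at $0$, and take a generic $v$ of label 1 in the upper half-plane. Half of the neighbors lie below the real axis, and $v$ is one more neighbor of label 1. So the eight neighbors carry at most four labels, and the four axial neighbors carry at most two. This proves Theorem~\ref{thm:pos}(a) for $N_A\ge5$, as well as the four-neighbor statement.

For $N_A=4$ we need an observation that will also be used for Newton's method.

\begin{itemize}
\item[(S)] Let $t\in\RR$ and $y>0$, and suppose that the points just below the real axis near $t\pm y$ have label $a$. For any label $b\ne a$, an arbitrarily small change of $v=y$ gives both points $t\pm v$ labels in $\{a,b\}$.
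\end{itemize}

If $t+y\notin J_\Psi$, it has label $a$, and we move $v$ slightly upward. If $t+y\in J_\Psi$, we move $t+v$ into label $b$, which forces $\operatorname{Im}v>0$. In both cases $t-v$ ends below the axis.

Now let $N_A=4$, and assume that no unramified scenery has a deficient pair. In each such scenery the following rule holds.

\begin{itemize}
\item[(R)] If five neighbors of a point of $J_\Psi$ have label 1, then the other three lie off $J_\Psi$ and carry the labels $2,3,4$.
\end{itemize}

Otherwise a small change of $v$, which moves a neighbor on $J_\Psi$ into label 1 if there is one, would leave at most three labels. We derive a contradiction by studying the contact set $X=J_\Psi\cap\RR$.

\emph{Step 1: $X$ is nowhere dense in $\RR$.} Suppose it contains an interval. By the remark on half-disks, there are $t$ in that interval and $y>0$ such that $\lab(t+iy)=1$ and $t\pm y+iy\notin J_\Psi$. Take center $t$ and $v=y$. The upper and lower neighbors carry at most three labels, including 1. By (S), the two lateral neighbors can be kept within a set of three labels containing these. This gives a deficient pair.

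\emph{Step 2: the scenery seen from far away.} For each $j$ choose $k_j$ so large that $|2^jv_{k_j}|<1/j$ and that every value $\Psi(\zeta)$ with $|\zeta|\le j2^j$ is taken by $g_{k_j}$ within distance 1 of $\zeta$. Hurwitz's theorem allows this. Apply (F4) at $x$ to the scales $2^jv_{k_j}$. We get an unramified scenery $\Psi_\infty$ and a subsequence along which
\begin{equation}\label{eq:far}
 \lab(\zeta_j)=\lab_\infty(z)\ \text{for large }j,\qquad\text{whenever }2^{-j}\zeta_j\to z\notin J_{\Psi_\infty}.
\end{equation}
The lower half-plane thus has label 1 in $\Psi_\infty$ as well. By the argument of Step 1, its contact set $X_\infty$, which contains $0$, is nowhere dense.

\emph{Step 3: vertical rays have matching labels.} Let $t\in X$ and $t\pm y\notin X$, with $y>0$. Rule (R) with $v=y$ shows that the points $t+iy$ and $t\pm y+iy$ carry the labels $2,3,4$. If also $t\pm2y\notin X$, rule (R) with $v=(1+i)y$ shows the same for $t+2iy$ and $t\pm y+iy$. Therefore $\lab(t+iy)=\lab(t+2iy)$.

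Fix $t<t'$ in $X$. By Baire's theorem, there is a dense set of $y>0$ such that $t\pm2^jy\notin X$ and $t'\pm2^jy\notin X$ for all $j\ge0$, and $\pm y\notin X_\infty$. For these $y$, rule (R) gives $iy\notin J_{\Psi_\infty}$. By Eq.~\eqref{eq:far}, the points $t+2^jiy$ and $t'+2^jiy$ have the same label for some $j$. Consequently
\begin{equation}\label{eq:differ}
 \lab(t'+iy)=\lab(t+iy)\ne\lab(t+y+iy)\qquad\text{for a dense set of }y>0 .
\end{equation}

\emph{Step 4: $X$ is closed under reflections.} Put $y_0=t'-t$, and suppose $t-y_0\notin X$. Let $O$ be a small half-disk $\{|v-y_0|<\delta,\ \operatorname{Im}v<0\}$. For $v\in O$, the points $t\pm v$ and the three lower neighbors of $t$ have label 1. By (R), the half-disk $t+(1+i)O$ misses $J_\Psi$, so it has a single label. For $y$ slightly below $y_0$, it contains $t'+iy$ and has $t+y+iy$ on its boundary. This contradicts Eq.~\eqref{eq:differ}. Hence $2t-t'\in X$, and the mirror argument gives $2t'-t\in X$.

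Since $0,1\in X$, we obtain $\ZZ\subset X$. Equation~\eqref{eq:far} then forces $X_\infty=\RR$, contrary to Step 2. This proves Theorem~\ref{thm:pos}(a).

\subsection{Newton's method and the relaxed Newton family}

With three basins we use the geometry near a repelling fixed point $\zeta$ of real multiplier $e^\ell>1$. Its Poincar\'e function $\Pi$ is meromorphic on $\CC$, is univalent near $0$, and satisfies $\Pi(0)=\zeta$ and $\Pi(e^\ell z)=f(\Pi(z))$.

For some integer $\nu\ge1$, the function $\Pi(z^\nu)$ is an unramified scenery. Indeed, a critical orbit that hits $\zeta$ is finite, so some iterated preimage $x\in\CC$ of $\zeta$ is not a forward image of a critical point. Write $f^b(x+z)=\Pi(c_0z^\nu+\cdots)$ and choose $v_k$ with $c_0v_k^\nu=e^{-k\ell}$. Then $f^{b+k}(x+v_kz)\to\Pi(z^\nu)$.

A \emph{sector} will mean an infinite open sector with vertex $0$ that carries a single label. The next lemma adapts the channels of Hubbard, Schleicher, and Sutherland~\cite{hss}.

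\begin{lemma}\label{lem:sector}
Let $\Omega$ be a simply connected immediate basin of a fixed point with multiplier $1-h$, where $0<h<2$, and let $f$ have degree $k$ on $\Omega$. Suppose $\zeta$ is the only fixed point on $\partial\Omega$. There are $u_1,\dots,u_{k-1}>0$ with sum $2/h-1$ and the following property. For each $j$ with $M_j=\pi/\log(1+1/u_j)\ge1$, the set $\Pi^{-1}(\Omega)$ contains a sector of opening $\ell(M_j-0.45)$. These sectors are disjoint.
\end{lemma}

\begin{proof}
A Riemann map conjugates $f|_\Omega$ to a Blaschke product that fixes $0$ and $\infty$ with multiplier $1-h$. Its other $k-1$ fixed points lie on the unit circle and have real multipliers $\beta_j=1+1/u_j>1$. The fixed point index formula~\cite{milnor} gives $2/h-\sum_ju_j=1$.

Linearizing at the $j$th point gives a univalent map $\phi_j$ from a small upper half-disk into $\Omega$, with $f(\phi_j(z))=\phi_j(\beta_jz)$. The points $\phi_j(\beta_j^{-n}z)$ tend to $\partial\Omega$ with bounded hyperbolic steps. Their accumulation points are therefore fixed, and so they tend to $\zeta$. For large $n$, the formula $\theta_j(z)=e^{n\ell}\Pi^{-1}(\phi_j(\beta_j^{-n}z))$, with the local inverse at $\zeta$, does not depend on $n$. It defines a univalent map of the upper half-plane into $\Pi^{-1}(\Omega)$, with $\theta_j(\beta_jz)=e^\ell\theta_j(z)$. The images are disjoint because the Riemann map is injective. They project to annuli of moduli $M_j$ in the torus $\CC^*/e^{\ell\ZZ}$.

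In the coordinate $\log z$, the torus has area $2\pi\ell$, and a core curve of the annulus has displacement $\ell+2\pi in$ for some integer $n$. The length--area inequality gives $M_j\le2\pi\ell/(\ell^2+4\pi^2n^2)$, which is at most $1/2$ if $n\ne0$. So $M_j\ge1$ forces $n=0$. The annulus then lifts to the cylinder $\CC/\ell\ZZ$, which an exponential identifies with $\CC^*$.

By Teichm\"uller's module theorem~\cite{lv}, a ring of modulus $M$ separating $\{0,z_1\}$ from $\{z_2,\infty\}$ satisfies $e^{2\pi M}\le16(1+|z_2/z_1|)$. Our ring thus contains a round annulus with ratio of radii $e^{2\pi M_j}/16-1\ge e^{2\pi(M_j-0.45)}$. This round annulus corresponds to the required sector.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $N_A\ge3$. Suppose that two sectors of $\Pi$, with openings $\sigma_1$ and $\sigma_2$, are separated by a closed gap of opening $\gamma$ that contains a nonzero point of $\Pi^{-1}(J)$. Then $\kappa>0$ if either
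\begin{align*}
 \text{(i)}\quad&\gamma<\arccot2, &&\sigma_1>3.4\,\gamma, &&\sigma_2>2.4\,\gamma,\quad\text{or}\\
 \text{(ii)}\quad&\gamma<\arccot4, &&\sigma_1>1.9\,\gamma, &&\sigma_2>0.9\,\gamma .
\end{align*}
\end{lemma}

\begin{proof}
Let $(k,s_0)=(3.4,1)$ in case (i) and $(k,s_0)=(1.9,3)$ in case (ii). Then
\begin{equation}\label{eq:cot}
 \arccot(s-1)<k\arccot(s+1)\qquad(s\ge s_0).
\end{equation}
Indeed, the right side minus the left is positive at $s_0$ and tends to zero at infinity. Its derivative has the sign of $2(k+1)s-(k-1)(s^2+2)$, so it first increases and then decreases.

Pass to $\Psi(z)=\Pi(z^\nu)$. This divides all angles by $\nu$ and preserves the hypotheses. The set $J_\Psi$ is invariant under a real dilation, so its set of directions is closed. We may thus widen the first sector into the gap until its edge contains a point $x\ne0$ of $J_\Psi$. After a rotation and possibly a reflection, $x>0$ and the sectors contain $-\sigma_1<\arg z<0$ and $\gamma<\arg z<\gamma+\sigma_2$, where $\gamma$ now denotes the reduced gap.

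Choose $\gamma'$ slightly larger than $\gamma$, so that $k\gamma'<\min(\sigma_1,\gamma+\sigma_2)$ and $s=\cot\gamma'-1>s_0$. Take $v=x/s$. The three upper neighbors of $x$ have arguments $\arccot(s+1)$, $\arccot s$, and $\arccot(s-1)$. By Eq.~\eqref{eq:cot} these lie in $[\gamma',k\gamma')$, so these neighbors are in the second sector. The three lower neighbors are likewise in the first. By (S), a small change of $v$ leaves at most two labels among all eight neighbors. The pair is deficient.
\end{proof}

We now prove Theorem~\ref{thm:pos}(b). The fixed points of $f$ are the three roots, with multiplier $1-h$, and $\zeta=\infty$, for which
\[
 \ell=\log\frac{3}{3-h}\le\ell_0=\log\frac32=0.40546\ldots
\]
A rational map with only one fixed point that is repelling or has multiplier 1 has a connected Julia set~\cite{shishikura}. So the immediate basins are simply connected. Since $f$ has four critical points, two of the immediate basins have degree 2, and the third has degree 2 or 3. Put $U=2/h-1\ge1$. The parameters in Lemma~\ref{lem:sector} are $U$ for each of the first two basins, and $U-u$ and $u$ for the third. Here $0\le u\le U/2$, and $u=0$ stands for degree 2.

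A parameter $t\ge0.05$ has modulus at least $\pi/\log21>1$. It gives a sector of opening $\ell(\pi t+\omega(t))$, where
\[
 \omega(t)=\frac{\pi}{\log(1+1/t)}-\pi t-0.45 .
\]
This function increases, because $t(t+1)\log^2(1+1/t)<1$. Direct evaluation gives
\[
 \omega(0.05)>0.424,\quad\omega(0.5)>0.838,\quad\omega(0.95)>0.934,\quad\omega(1)>0.94 .
\]
Define
\[
 G(\ell)=2\pi-3\pi\ell U=2\pi+3\pi\ell-\frac{2\pi\ell}{1-e^{-\ell}} .
\]
The derivative of $\ell/(1-e^{-\ell})$ lies between $1/2$ and $1$. Hence $\pi<G'<2\pi$ and $G(\ell)\le2\pi\ell$. Also $G(\ell_0)<2.462$. The first two sectors have openings at least
\[
 \frac{2\pi-G}{3}+0.94\,\ell\ \ge\ \frac{2\pi}{3}-\Bigl(\frac{2\pi}{3}-0.94\Bigr)\ell_0>1.62>3.4\arccot2 .
\]
A gap between sectors of different labels always contains a nonzero point of $\Pi^{-1}(J)$.

\emph{Case $u\le0.05$.} Use the sector of $U-u$ as the third one. Its opening exceeds $1.62-0.17\ell_0>2.4\arccot2$. The three gaps add up to at most
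\[
 G(\ell)-(1.88+0.934-0.05\pi)\ell\le G(\ell)-2.65\,\ell\le G(\ell_0)-2.65\,\ell_0<1.388 .
\]
Since $3\arccot2>1.390$, the smallest gap satisfies (i).

\emph{Case $u>0.05$.} There are four sectors. The third has opening at least $(2\pi-G)/6+0.838\,\ell>0.96$, and the fourth has opening more than $0.58\,\ell$. The gaps add up to at most
\[
 G(\ell)-(1.88+0.838+0.424)\ell\le3.15\,\ell<3\arccot2 .
\]
If the last two sectors are consecutive and their gap contains no nonzero point of $\Pi^{-1}(J)$, they merge into a sector wider than $1.62$. The smallest remaining gap then satisfies (i).

Otherwise all four gaps contain such a point. Two of them do not touch the fourth sector. If either of these is at most $0.4$, it satisfies (i). If not, the two gaps next to the fourth sector add up to at most $3.15\,\ell-0.8\le1.2\,\ell$. One of them has $\gamma\le0.6\,\ell<0.244<\arccot4$. Its flanks are wider than $0.96>1.9\gamma$ and $0.58\,\ell>0.9\gamma$, so it satisfies (ii). This proves Theorem~\ref{thm:pos}(b).

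\subsection{Two connected basins}

For $c$ in the main cardioid, $f(z)=z^2+c$ is hyperbolic and $J$ is a Jordan curve. The curve is symmetric about $0$, and it is a circle only for $c=0$.

Let $0.245\le c<1/4$ and $h=\sqrt{1-4c}<0.15$. The finite fixed points have multipliers $1\pm h$. Lemma~\ref{lem:sector} applies to the bounded basin, with $k=2$, $\ell=\log(1+h)$, and $M_1=-\pi/\log(1-h/2)$. We use $\log(1+h)\ge h/(1+h/2)$ and $-\log(1-t)\le t/\sqrt{1-t}$. The sector has opening at least
\[
 \frac{2\pi\sqrt{1-h/2}}{1+h/2}-0.45\,h>5.55>\frac{7\pi}{4}.
\]
The remaining directions form an arc shorter than $\pi/4$. We can therefore choose $\arg v$ so that all eight neighbors of $0$ lie in the sector. No critical point lies in $J$, so $\Pi$ itself is an unramified scenery, and $(0,v)$ is deficient. This proves Theorem~\ref{thm:pos}(c). Here the number of true components is two, so that $K=0$, while $\alpha=d\ge1$.

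The opposite behavior occurs in the same cardioid.

\begin{proposition}
If $|c|$ is small and $J$ lies in the interior of $Q$, then the BAG of $z^2+c$ has exactly two vertices for all small $\eps$.
\end{proposition}

\begin{proof}
The Julia set moves holomorphically near $c=0$. So there is a quasiconformal map $\phi$ of the plane sending $J$ to the unit circle, with dilatation tending to 1 as $c\to0$~\cite{br}. By compactness of normalized quasiconformal maps~\cite{lv}, for small $|c|$ and all $y$ and $v\ne0$,
\[
 \left|\frac{\phi(y+vs)-\phi(y)}{\phi(y+v)-\phi(y)}-s\right|<\frac1{10}\qquad(s=\pm1,\pm i).
\]
For small $\eps$, every pixel of $Q$ with $|\phi|\ge1/2$ thus has a neighbor with larger $|\phi|$ and a neighbor with smaller $|\phi|$. Increasing $|\phi|$ joins each outer pixel to the frame, which is connected and has the outer label. Decreasing $|\phi|$ joins each inner pixel to the set $|\phi|<1/2$. This set is relatively compact in the bounded basin, so its pixels belong to one cluster when $\eps$ is small.
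\end{proof}

\subsection{Wada property}

All the maps considered here with $N_A\ge3$ have Wada basins. Reference~\cite{wss} suggests that for Wada basins the mean $\bar w$ of the basin-neighbor count may approach $N_A-1$ at high resolution, and notes that this is not sufficient for the Wada property. It is not necessary either.

\begin{corollary}
If $\kappa>0$, then $\bar w\to\kappa^{-1}\sum_{A,w}w\,\kappa_{A,w}$, independently of the window and the grid. If $N_A\ge6$, this limit is strictly less than $N_A-1$.
\end{corollary}

\begin{proof}
The limit follows from Theorem~\ref{thm:law}, since $w$ is bounded. In Sec.~\ref{sec:four} we found a pair whose neighbors carry at most four labels. For $N_A\ge6$, Lemma~\ref{lem:rep} gives $\kappa_{1,w}>0$ for some $w\le4<N_A-1$.
\end{proof}

Newton's method for $z^6-1$ is an explicit example.

\section{Discussion}

For the maps in Theorem~\ref{thm:pos}, the number of vertices is asymptotically a fixed positive fraction $\kappa/\kappa_\partial$ of the number of boundary pixels. The prefactor has no log-periodic oscillation. The vertex counts in two windows, at the same spacing, are asymptotically in the ratio of the Hausdorff measures of the boundary inside them. For $z^3-1$, the quantities $\alpha$, $2K$, and the box-counting dimension estimated in Ref.~\cite{wss} are exactly equal.

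The positivity proofs use clusters of a single pixel, which need not correspond to whole basin components. The quadratic family shows that the distinction matters. Topologically identical basin partitions give $\alpha=0$ near $c=0$ and $\alpha=d$ near $c=1/4$. A positive vertex-scaling exponent is therefore not evidence that the basins are disconnected.

We have not decided whether $\kappa>0$ for every map with exactly three attractors under eight-neighbor connectivity. In particular, the relaxed Newton maps with $1<h<2$ are not covered by Theorem~\ref{thm:pos}(b). Our argument also gives no rate of convergence and no numerical value of $\kappa$, so it does not say at which resolution the asymptotic regime begins.

\section*{Analytical Methods}

We prove Proposition~\ref{prop:local}. We first show that averages of magnified pictures converge. This is a renewal-type statement in the spirit of Refs.~\cite{lalley,ow}, and we give a direct proof that allows critical points in $J$. We then remove the dependence on the grid position by Fourier analysis. The idea of deducing Fourier decay from equidistribution of scales comes from Refs.~\cite{li,arw}.

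\subsection*{Invariant functions}

In the next two lemmas we assume $\infty\notin J$. The first combines the method of essential values~\cite{schmidt} with the use of Poincar\'e functions in Ref.~\cite{evs}.

\begin{lemma}\label{lem:rigid}
Let $\Phi$ be a bounded Borel function on $J\times\CC^*$ such that
\begin{equation}\label{eq:lip}
 |\Phi(x,v\xi)-\Phi(x,v)|\le C|\xi-1| .
\end{equation}
If $\Phi(f(x),f'(x)v)=\Phi(x,v)$ for $m$-almost every $x$ and all $v$, then $\Phi$ is almost everywhere constant.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:lip}, almost every $x$ is a Lebesgue point of $\Phi(\cdot,v)$ for all $v$ at once. Fix such an $x$ and a scenery $\Psi=\lim g_k$, where $g_k(z)=f^{n_k}(x+r_kz)$ and $r_k>0$. Let $\Sigma$ be the closed group of those $\xi$ with $\Phi(x,\xi v)=\Phi(x,v)$ for all $v$.

Consider a univalent germ $T$ at $z_0\in J_\Psi$ such that
\begin{equation}\label{eq:germ}
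 \Psi\circ T=f^b\circ\Psi\ \text{ for some }b\ge0,\qquad\Psi'(T(z_0))\ne0 .
\end{equation}
Near $z_0$, suitable branches $T_k=g_k^{-1}\circ f^b\circ g_k$ converge to $T$. Put $y=x+r_kz$ and $y'=x+r_kT_k(z)$. Invariance and the chain rule give $\Phi(y,v)=\Phi(y',T_k'(z)v)$ for almost every such $y\in J$. The points $y$ with $|z-z_0|<\eta$ have measure at least $c_\eta r_k^d$. The maps $y\mapsto y'$ are uniformly bi-Lipschitz, and both points lie within $O(r_k)$ of $x$. We use the Lebesgue property at $v$ and at $T'(z_0)v$, letting $k\to\infty$ and then $\eta\to0$. This gives $T'(z_0)\in\Sigma$.

Suppose $\Sigma\ne\CC^*$. Then $\Sigma$ is locally contained in an analytic arc. If some $T'$ were nonconstant, we could choose $z_0\in J_\Psi$ with $T''(z_0)\ne0$ and $\Psi'(z_0)\ne0$. Near $z_0$ the set $J_\Psi$ would lie in the arc $(T')^{-1}(\Sigma)$, contradicting (F3). So every germ satisfying Eq.~\eqref{eq:germ} is affine.

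Repelling periodic points are dense in $J$. After translating $z$, we may assume that $\Psi(0)$ is one of them, with period $b$ and multiplier $\lambda$, and that $\Psi'(0)\ne0$. The corresponding germ fixing $0$ is linear, so $\Psi(\lambda z)=f^b(\Psi(z))$. Thus $\Psi$ is a Poincar\'e function, and in particular it is transcendental. By Picard's theorem it takes the same value at two distinct noncritical points of $J_\Psi$. The germ with $b=0$ that joins them gives an identity $\Psi(a_1z+a_0)=\Psi(z)$. Here $a_0\ne0$, because $\Psi$ is injective near $0$. The functional equation gives $\Psi(a_1z+\lambda a_0)=\Psi(z)$ as well. Hence $\Psi$ has period $(\lambda-1)a_0$.

By Ritt's theorem~\cite{ritt}, in the form of Lemma 2 of Ref.~\cite{evs}, a periodic Poincar\'e function occurs only for Latt\`es maps and for conjugates of power maps or $\pm$Chebyshev polynomials. Their Julia sets are the sphere, a circle, or a circular arc, all of which are excluded. So $\Sigma=\CC^*$. Thus $\Phi$ depends only on $x$, and it is constant by ergodicity.
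\end{proof}

\begin{lemma}\label{lem:renewal}
Let $\varphi$ be a bounded Borel function on $J\times\CC^*$ that satisfies Eq.~\eqref{eq:lip} and
\begin{equation}\label{eq:cov}
 |\varphi(f(x),f'(x)v)-\varphi(x,v)|\le C|v|/|f'(x)| .
\end{equation}
There is a constant $\langle\varphi\rangle$ such that, for every $\psi\in L^1(m)$ and every Borel function $\rho:J\to\CC^*$,
\[
 \int\psi(x)\,\varphi(x,\rho(x)v)\,\dd m(x)\longrightarrow\langle\varphi\rangle\int\psi\,\dd m\qquad(v\to0).
\]
\end{lemma}

\begin{proof}
Let $v_n\to0$. By a diagonal argument and Eq.~\eqref{eq:lip}, along a subsequence $\varphi(\cdot,v_nv)\to\Phi(\cdot,v)$ weak-$*$ in $L^\infty(m)$ for every $v$, where $\Phi$ satisfies Eq.~\eqref{eq:lip}. Approximating by functions with countably many values, we may replace $v$ by a Borel function of $x$. Weak-$*$ convergence is also preserved by composition with $f$, since preimages of null sets are null. So Eq.~\eqref{eq:cov} makes $\Phi$ invariant, and $\Phi$ equals a constant $c$ by Lemma~\ref{lem:rigid}. It remains to show that $c$ does not depend on the subsequence.

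Put $\tau=\log|f'|$. It is bounded above and $\Lambda=\int\tau\,\dd\mu>0$, so $\tau\in L^1(\mu)$. Let $\bar\varphi(x,t)$ be the mean of $\varphi(x,v)$ over the circle $|v|=e^t$, and define
\[
 I(t)=\int\!\!\int_0^{\tau(x)}\bar\varphi(f(x),t+s)\,\dd s\,\dd\mu(x).
\]
Since $\mu$ is invariant,
\[
 I'(t)=\int\bigl[\bar\varphi(f(x),t+\tau(x))-\bar\varphi(x,t)\bigr]\dd\mu(x).
\]
By Eq.~\eqref{eq:cov}, the integrand is at most $C\min(1,e^{t-\tau(x)})$ in modulus. Hence $\int_{-\infty}^0|I'|\,\dd t\le C\int(1+|\tau|)\,\dd\mu<\infty$, and the limit $I(-\infty)$ exists. Along our subsequence, $\mu\ll m$ and dominated convergence give $I(\log|v_n|)\to c\Lambda$. Therefore $c=I(-\infty)/\Lambda$.
\end{proof}

\subsection*{Independence of the grid position}

Let $\delta_j(y)=\dist(y,\CC\setminus B_j)$, so that $\sum_j\delta_j(y)=\dist(y,J)$. A \emph{smoothed pattern} $F_v(y)$ is a fixed bounded Lipschitz function of the numbers $\delta_j(y+vs)/\eps$, for $1\le j\le N_A$ and $s\in S$, that vanishes when $\sum_j\delta_j(y)/\eps\ge L$, for some $L\ge1$. Let $\psi$ be a Lipschitz function of compact support. We claim that there is a constant $\kappa_F$ such that, uniformly in $p\in\CC/\ZZ[i]$,
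\begin{equation}\label{eq:smooth}
 W_v(p):=\eps^d\sum_{y\in v(p+\ZZ[i])}\psi(y)F_v(y)\longrightarrow\kappa_F\int\psi\,\dd m .
\end{equation}

By (F1), the sum has $O(\eps^{-d})$ nonzero terms, each uniformly Lipschitz in $p$. The functions $W_v$ are thus uniformly bounded and equicontinuous. It is enough to find the limits of their Fourier coefficients. With $e_k(z)=\exp(2\pi i\operatorname{Re}(\bar kz))$, these are
\[
 c_k(v)=\eps^{d-2}\int\psi(y)F_v(y)\,e_k(y/v)\,\dd^2y,\qquad k\in\ZZ[i].
\]

Fix $R\ge2L$ and a Lipschitz cutoff $0\le\chi\le1$ that equals 1 on $[0,2]$ and 0 on $[3,\infty)$. For $x\in J$ and small $v$, define
\[
 Z_v(y)=\eps^{-d}\!\int\chi\Bigl(\frac{|y-x'|}{R\eps}\Bigr)\dd m(x'),\qquad
 q_{x,v}(z)=\frac{F_v(x+vz)\,\chi(|z|/R)}{Z_v(x+vz)},\qquad
 \varphi_k(x,v)=\int q_{x,v}(z)\,e_k(z)\,\dd^2z .
\]
We set $q_{x,v}=0$ where the numerator vanishes, and extend $\varphi_k$ to larger $|v|$ as a constant along rays. By (F1), $Z_v\asymp R^d$ near the support of $F_v$. Thus $|q_{x,v}|\le CR^{-d}$, and its support has area at most $CR^d$. In particular,
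\begin{equation}\label{eq:norms}
 \|q_{x,v}\|_1\le C,\qquad\|q_{x,v}\|_2\le CR^{-d/2}.
\end{equation}
Fubini's theorem and the continuity of $\psi$ give, for fixed $R$,
\begin{equation}\label{eq:fubini}
 c_k(v)=\int\psi(x)\,e_k(x/v)\,\varphi_k(x,v)\,\dd m(x)+o(1).
\end{equation}
Now replace $v$ by $v\xi$, with $|\xi-1|\le1/2$, keeping the point $y=x+vz$ fixed. Each of $F_v(y)$, the cutoff, and $R^{-d}Z_v(y)$ changes by $O(|\xi-1|)$. Hence
\begin{equation}\label{eq:freq}
 \varphi_k(x,v\xi)=\int q_{x,v}(z)\,e_{k/\bar\xi}(z)\,\dd^2z+O(|\xi-1|).
\end{equation}
The constants in Eqs.~\eqref{eq:norms} and \eqref{eq:freq} do not depend on $R$, and they are uniform for bounded $x$. For fixed $R$ and $k$, Eq.~\eqref{eq:lip} follows for $\varphi_k$.

The number $\varphi_k(x,v)$ depends only on the magnified basins $(B_j-x)/v$ in a fixed disk. Let $g$ be univalent on $D(x,r)$ and preserve labels. By Koebe's theorem, the map $z\mapsto(g(x+vz)-g(x))/(g'(x)v)$ is within $O(\eps/r)$ of the identity in $C^1$ on that disk. It changes distances, areas, and Hausdorff measure by factors $1+O(\eps/r)$. Since $F$, $\chi$, and $e_k$ are Lipschitz,
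\begin{equation}\label{eq:conf}
 \varphi_k(g(x),g'(x)v)=\varphi_k(x,v)+O(\eps/r).
\end{equation}
If $\infty\notin J$, then $f$ is univalent on $D(x,c|f'(x)|)$ for some fixed $c>0$, and we obtain Eq.~\eqref{eq:cov}. So Lemma~\ref{lem:renewal} applies to $\varphi_k$ and to $|\varphi_k|$. If $\infty\in J$, conjugate $f$ by a M\"obius map $g$ whose pole lies off $J$. Equation~\eqref{eq:conf} then relates the functions $\varphi_k$ of the two maps. Lemma~\ref{lem:renewal} for the conjugate map, with $\rho=g'\circ g^{-1}$, gives the same convergence for $f$ and compactly supported $\psi$.

For $k=0$, Eq.~\eqref{eq:fubini} now gives $c_0(v)\to\kappa_F\int\psi\,\dd m$, with $\kappa_F=\langle\varphi_0\rangle$. For $k\ne0$ it gives
\[
 \limsup_{v\to0}|c_k(v)|\le\langle|\varphi_k|\rangle\int|\psi|\,\dd m .
\]
To bound the right side, average the modulus of Eq.~\eqref{eq:freq} over $|\xi-1|<\eta\le1/2$. The map $\xi\mapsto k/\bar\xi$ is injective, with Jacobian bounded away from zero. The Cauchy--Schwarz inequality, Plancherel's theorem, and Eq.~\eqref{eq:norms} give
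\[
 \frac1{\pi\eta^2}\int_{|\xi-1|<\eta}|\varphi_k(x,v\xi)|\,\dd^2\xi\le C\bigl(\eta+\eta^{-1}R^{-d/2}\bigr).
\]
Every $\xi$ leads to the same limit $\langle|\varphi_k|\rangle$, so this limit obeys the same bound. Since $c_k(v)$ does not depend on $R$, we may let $R\to\infty$ and then $\eta\to0$. Hence $c_k(v)\to0$ for $k\ne0$, which proves Eq.~\eqref{eq:smooth}.

\subsection*{Removal of the smoothing}

Suppose that a line had positive $m$-measure, and let $x$ be a density point of it. By (F1), the set $J\cap D(x,r)$ would lie within $o(r)$ of the line. A scenery at $x$ would then have $J_\Psi$ contained in a line, contradicting (F3). So $m$ vanishes on lines, and $m(\partial Q)=0$. We may therefore replace $\psi$ in Eq.~\eqref{eq:smooth} by the indicator of $Q$, approximating from above and below and treating the positive and negative parts of $F$ separately.

Finally, let $H$ be as in Proposition~\ref{prop:local} and let $0<\eta<1$. Define
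\[
 F_v^0(y)=H(y)\prod_{s\in S}\min\Bigl(1,\frac{\dist(y+vs,J)}{\eta\eps}\Bigr),\qquad
 F_v^1(y)=\sum_{s\in S}\max\Bigl(0,\,2-\frac{\dist(y+vs,J)}{\eta\eps}\Bigr).
\]
Both are smoothed patterns. For $F^0$, this is seen by writing it as a sum over labelings $P$ of $S$ of the products $H(P)\prod_s\min(1,\delta_{P(s)}(y+vs)/(\eta\eps))$. Whatever labels are given to points of $J$, we have $|H-F_v^0|\le\|H\|_\infty F_v^1$. The formula for $c_0$ and the area bound in (F1) give $\kappa_{F^1}\le C\eta^{2-d}$.

Hence all limit points of the normalized sum in Proposition~\ref{prop:local} lie within $C\eta^{2-d}m(Q)$ of $\kappa_{F^0}m(Q)$. Since $d<2$, the constants $\kappa_{F^0}$ converge as $\eta\to0$. Their limit is the required $\kappa_H$. \hfill$\square$

\end{document}
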